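\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\sphere}{{\mathbb S^{d-1}}}
\newcommand{\RP}{{\mathbb{RP}^{d-1}}}
\newcommand{\h}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\title{The optimal constant for $BV$ liftings of $\RP$-valued maps in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

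\begin{document}
\maketitle

\begin{abstract}
We find the least constant $C(N,d)$ such that every $BV$ map $u$ from an open subset of $\R^N$ into $\RP$ has a lifting into $\sphere$ whose total variation is at most $C(N,d)$ times that of $u$. Ignat and Lamy conjectured that $C(N,d)=1+2/\pi$ for all $N,d\geq2$, and proved this for $d=2$. We prove the conjecture for $N=2$ and show that it fails in every nonempty open set when $N,d\geq3$. For $N\geq 3$ the constant is an explicit function of $\min(N,d-1)$. It equals $1+1/\sqrt2$ for uniaxial $Q$-tensors in three dimensions.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $N,d\geq2$. We write $[p]=\{\pm p\}\in\RP$ for the class of $p\in\sphere$ and identify it with the matrix $\frac1{\sqrt2}\,p\otimes p$. This embeds $\RP$ isometrically in $\R^{d\times d}$, and
\[
|a-b|=\sin\dist(a,b)\qquad\text{for }a,b\in\RP .
\]
Here and below $|\cdot|$ is the Euclidean (Frobenius) norm and $\dist$ is the geodesic distance. Given an open set $\Omega\subset\R^N$, a measurable map $u:\Omega\to\RP$ is in $BV(\Omega;\RP)$ if $Du$ is a finite measure. As in \cite{AFP} we write
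\[
Du=\nabla u\,\mathcal L^N+D^su,\qquad D^su=D^cu+(u^+-u^-)\otimes\nu\,\h^{N-1}\lfloor J_u .
\]
By a \emph{lifting} of $u$ we mean a map $n\in BV(\Omega;\sphere)$ with $[n]=u$ a.e. Set
\[
E(u,\Omega)=\inf\big\{|Dn|(\Omega): n\text{ is a lifting of }u\big\}.
\]
Let $C(\Omega,d)$ be the least constant such that $E(u,\Omega)\leq C(\Omega,d)|Du|(\Omega)$ for all $u\in BV(\Omega;\RP)$, and let $C(N,d)$ be its supremum over all nonempty open sets $\Omega\subset\R^N$.

\begin{question*}
What is the value of $C(N,d)$?
\end{question*}

Liftings of line fields arise in the theory of nematic liquid crystals \cite{BZ,Bedford}. Ignat and Lamy \cite[Theorems 1.7 and 4.1]{IL} adapted an averaging method of D\'avila and Ignat \cite{DI} to prove that
\[
1+\frac2\pi\leq C(N,d)\leq C^a(N,d),
\]
where $C^a(N,d)$ is defined by a finite-dimensional maximization, recalled in the Appendix. The two bounds agree only when $d=2$. They conjectured that the lower one is always the correct value \cite[Remarks 1.9 and 4.2]{IL}. Canevari and Orlandi \cite{CO} later constructed $BV$ liftings for all closed target manifolds, without sharp constants. To our knowledge the two bounds above have not been improved for any $d\geq3$.

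The answer involves the numbers
\begin{equation}\label{eq:ck}
c_k=1+\frac{2}{\sqrt{\pi k}}\,\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)},\qquad k\geq1 .
\end{equation}
Thus $c_1=1+\frac2\pi$, $c_2=1+\frac1{\sqrt2}$, $c_3=1+\frac4{\pi\sqrt3}$, and $c_k\to1+\sqrt{2/\pi}$ as $k\to\infty$.

\begin{theorem}\label{thm:main}
For every $d\geq2$,
\[
C(2,d)=1+\frac2\pi,\qquad C(N,d)=c_{\min(N,d-1)}\quad\text{if }N\geq3 .
\]
\end{theorem}

We check in the Appendix that $C^a(N,d)=c_{\min(N,d-1)}$. So for $N\geq3$ the upper bound is the one of \cite{IL}, and what is new is that it cannot be improved. This remains true if one allows only smooth maps, or only simply connected domains (Corollary~\ref{cor:smooth} and Remark~\ref{rem:sc}). For $N=2$ it is the upper bound that is new.

Our nearly extremal domains are complicated. However, the validity of the conjecture does not depend on the domain.

\begin{theorem}\label{thm:fixed}
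There is an absolute constant $\eps_0>0$ such that, for every nonempty open set $\Omega\subset\R^N$,
\[
C(\Omega,d)=1+\frac2\pi\quad\text{if }\min(N,d)=2,\qquad
C(\Omega,d)\geq1+\frac2\pi+\eps_0\quad\text{if }N,d\geq3 .
\]
\end{theorem}

For $N,d\geq3$ we do not determine $C(\Omega,d)$ for a prescribed set, such as a ball.

\subsection{Planar domains}

In the plane we prove a stronger estimate, in which the extra cost of the lifting involves only the operator norm $|\nabla u|_\op$.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be open and $d\geq2$. Every $u\in BV(\Omega;\RP)$ has a lifting $n$ with
\begin{equation}\label{eq:plane}
|Dn|(\Omega)\leq|Du|(\Omega)+\frac2\pi\Big(\int_\Omega|\nabla u|_\op\,dx+|D^su|(\Omega)\Big).
\end{equation}
\end{theorem}

Instead of averaging over rotations, we place the additional jumps on a minimal connection modulo two. Such connections describe the shortest jump sets of liftings of Sobolev maps with finitely many singularities \cite{CMSW,CDS}. Our task is to bound their length by the energy, for an arbitrary $BV$ map. For oriented connections, bounds of this kind go back to the duality argument of Brezis, Coron and Lieb \cite{BCL}; see \cite{Ignat} for the link with liftings of $\SSS^1$-valued $BV$ maps. We replace that duality by the theorem of Edmonds and Johnson \cite{EJ}, in the geometric form (``moats'') due to J\"unger and Pulleyblank \cite{JP}.

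\subsection{Other matrix norms}

Let $\varphi$ be a norm on $\R^N$ that is invariant under permutations and sign changes of the coordinates, with $\varphi(e_1)=1$. For a matrix $A$ with $N$ columns put $\|A\|=\varphi(s_1,\dots,s_N)$, where the $s_i$ are the eigenvalues of $(A^TA)^{1/2}$. We call $\|\cdot\|$ an \emph{invariant norm}. It satisfies $|A|_\op\leq\|A\|\leq\sum_i s_i$. Set
\[
\|Du\|(\Omega)=\int_\Omega\|\nabla u\|\,dx+|D^su|(\Omega).
\]
A special role is played by
\[
\av A=\frac1{K_N}\fint_{\SSS^{N-1}}|A\omega|\,d\omega,\qquad\text{where}\quad K_N=\fint_{\SSS^{N-1}}|\omega_1|\,d\omega .
\]

\begin{theorem}\label{thm:norms}
Let $\|\cdot\|$ be an invariant norm. The least $C$ such that, for every open $\Omega\subset\R^N$, every $u\in BV(\Omega;\RP)$ has a lifting with $\|Dn\|(\Omega)\leq C\|Du\|(\Omega)$ is
\[
1+\frac2\pi\quad\text{if }N=2,\qquad\qquad
1+\frac2\pi\max_{0\neq A\in\R^{(d-1)\times N}}\frac{\av A}{\|A\|}\quad\text{if }N\geq3 .
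\]
\end{theorem}

Theorem~\ref{thm:main} is the case of the Frobenius norm. Taking $d=3$ in it gives the following statement for liquid crystals.

\begin{corollary}
Let $s_\star\neq0$, let $\Omega\subset\R^N$ be open, and let $Q$ be a $BV$ map on $\Omega$ with values in $\{s_\star(p\otimes p-\frac13I_3):p\in\SSS^2\}$. Then $Q=s_\star(n\otimes n-\frac13I_3)$ for some $n\in BV(\Omega;\SSS^2)$ with
\[
\sqrt2\,|s_\star|\,|Dn|(\Omega)\leq C\,|DQ|(\Omega),
\]
where $C=1+2/\pi$ if $N=2$ and $C=1+1/\sqrt2$ if $N\geq3$. No smaller constants work for all $\Omega$ and $Q$.
\end{corollary}

\paragraph{Known facts.} We use the following without further proof.
\begin{itemize}
\item[(F1)] Every $u\in BV(\Omega;\RP)$ has a lifting. Every lifting satisfies $|D^cn|=|D^cu|$ and $|(\nabla n)\omega|=|(\nabla u)\omega|$ a.e., for all $\omega\in\R^N$ \cite[Theorem 1.2 and Proposition 1.3]{IL}. Hence, for every invariant norm,
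\begin{equation}\label{eq:excess}
\|Dn\|(\Omega)-\|Du\|(\Omega)=|D^sn|(\Omega)-|D^su|(\Omega)=|Dn|(\Omega)-|Du|(\Omega).
\end{equation}
\item[(F2)] Some lifting satisfies
\[
|D^sn|(\Omega)-|D^su|(\Omega)\leq\frac2\pi\Big(\int_\Omega\av{\nabla u}\,dx+|D^su|(\Omega)\Big).
\]
This is \cite[Proposition 4.3]{IL}, rewritten by means of (F1).
\item[(F3)] The infimum $E(u,\Omega)$ is attained. If open sets $\Omega_j$ increase to $\Omega$ and $u_j\to u$ in $L^1_{loc}(\Omega)$, then $E(u,\Omega)\leq\liminf_jE(u_j,\Omega_j)$. Both statements follow from compactness and lower semicontinuity in $BV$.
\end{itemize}

Section~\ref{s:optim} contains the examples for $N,d\geq3$. Section~\ref{s:plane} treats the plane. Theorems~\ref{thm:main} and~\ref{thm:norms} are deduced in Section~\ref{s:const}, and Theorem~\ref{thm:fixed} is proved in Section~\ref{s:fixed}. The Appendix evaluates the constants.

\section{Optimality of the averaging estimate for $N\geq3$}\label{s:optim}

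In this section $N,d\geq3$, and the constants in $O(\cdot)$ depend only on $N$ and $d$.

\begin{proposition}\label{prop:example}
Let $A\in\R^{(d-1)\times N}$ with $|A|=1$. For every small $\ell>0$ there are a bounded open set $\Omega\subset\R^N$, a map $u\in BV(\Omega;\RP)$ and a number $V>0$ such that
\begin{equation}\label{eq:energy}
\int_\Omega\|\nabla u\|\,dx=V\big(\|A\|+O(\ell)\big),\qquad|D^su|(\Omega)=V\,O(\ell)
\end{equation}
for every invariant norm, and
\begin{equation}\label{eq:lower}
|D^sn|(\Omega)\geq V\Big(\frac2\pi\av A-O(\ell)\Big)
\end{equation}
for every lifting $n$. Moreover, each point of $\Omega$ has a neighborhood on which $u$ has oscillation $O(\ell^2)$.
\end{proposition}

The set $\Omega$ consists of many small balls, which carry rotated copies of one nearly affine map, and of channels, on which $u$ is constant. The channels join boundary points of the balls at which $u$ takes nearly the same value. They force the sign of a good lifting at these points to be a function of the value of $u$. It then suffices to bound the cost of an arbitrary odd function on the sphere. The hypothesis $N\geq3$ lets the channels avoid each other.

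This scheme has a discrete precedent. The averaging in \cite{IL} is a form of the hyperplane rounding of Goemans and Williamson \cite{GW}, whose optimality for MAX CUT was shown by Feige and Schechtman \cite{FS} with graphs sampled from a sphere. The first lemma uses the subadditivity argument of Kindler and O'Donnell \cite{KO}. We write $dR$ for the Haar probability measure on $SO(d)$.

\begin{lemma}\label{lem:odd}
Let $s:\sphere\to\{\pm1\}$ be odd and Borel, and let $p,p'\in\sphere$ be at distance $\theta\leq\pi/2$. Then
\[
\int_{SO(d)}|s(Rp)-s(Rp')|\,dR\geq\frac{2\theta}{\pi+\theta}.
\]
\end{lemma}

\begin{proof}
Assume $\theta>0$ and let $m=\lceil\pi/\theta\rceil\geq2$. There are points $p_0,\dots,p_m=-p_0$ with all consecutive distances equal to $\theta$. To find them, make $m-2$ steps along a half great circle from $p_0$ to $-p_0$. The remaining arc has length at most $2\theta$. Move its midpoint along a meridian towards a unit vector orthogonal to the circle, which exists because $d\geq3$. The common distance to the two ends of the arc passes through the value $\theta$, and this gives $p_{m-1}$.

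For every $R$ we have $2\leq\sum_{i=1}^m|s(Rp_i)-s(Rp_{i-1})|$. Since $SO(d)$ acts transitively on pairs at distance $\theta$, each term has the integral in the statement. Finally $m\leq1+\pi/\theta$.
\end{proof}

Let $B$ be the open unit ball of $\R^N$. For $\omega\in\SSS^{N-1}$ and $y\in B\cap\omega^\perp$, let $x^\pm=y\pm\sqrt{1-|y|^2}\,\omega$ be the ends of the corresponding chord. For $g\in L^1(\partial B)$ define
\[
I(g)=\frac1{K_N}\fint_{\SSS^{N-1}}\int_{B\cap\omega^\perp}|g(x^+)-g(x^-)|\,dy\,d\omega .
\]

\begin{lemma}\label{lem:chord}
For $\sigma\in BV(B)$ and $g\in L^1(\partial B)$,
\[
I(g)\leq|D\sigma|(B)+\int_{\partial B}|\sigma-g|\,d\h^{N-1}.
\]
\end{lemma}

\begin{proof}
Traces are continuous under strict convergence, so we may assume $\sigma\in C^1(\overline B)$. Integration along chords and the area formula give
\[
\int_{B\cap\omega^\perp}|g(x^+)-g(x^-)|\,dy\leq\int_B|\nabla\sigma\cdot\omega|\,dx+\int_{\partial B}|\sigma-g|\,|x\cdot\omega|\,d\h^{N-1}(x).
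\]
Now average over $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Define $v:\overline B\to\sphere$ by $v(x)=(\ell Ax,1)/|(\ell Ax,1)|$. Then
\begin{equation}\label{eq:v}
\nabla v=\ell\begin{pmatrix}A\\0\end{pmatrix}+O(\ell^2),\qquad\dist(v(x),v(x'))=\ell|A(x-x')|+O(\ell^2).
\end{equation}

\noindent{\it Step 1. Discretization.}
Choose finitely many open caps $S_i\subset\partial B$ with centers $\omega_i$, disjoint closures and diameters at most $\ell$, such that $\h^{N-1}(\partial B\setminus\bigcup_iS_i)\leq\ell^2$. For $x\in\partial B$ put $\hat x=\omega_i$ if $x\in S_i$, and $\hat x=x$ if $x$ lies in no cap. Then $|v(x)-v(\hat x)|=O(\ell^2)$.

Choose also a finite set $F\subset\RP$ and a Borel map $q:\RP\to F$ with $\dist(q(\xi),\xi)\leq\ell^2$ for all $\xi$. Each choice of representatives $p_a\in\sphere$ of the points $a\in F$ defines an odd function
\begin{equation}\label{eq:s}
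s(p)=\sgn\big(p\cdot p_{q([p])}\big),\qquad\text{which satisfies}\quad|s(p)p-p_{q([p])}|\leq\ell^2 .
\end{equation}
Let $\mathcal O$ be the finite set of these functions. For $s\in\mathcal O$ and $R\in SO(d)$ put $g_{s,R}(x)=s(Rv(\hat x))$ on $\partial B$. By Lemma~\ref{lem:odd} and \eqref{eq:v},
\[
\int_{SO(d)}|g_{s,R}(x^+)-g_{s,R}(x^-)|\,dR\geq\frac2\pi\,\ell\,|A\omega|\,|x^+-x^-|-O(\ell^2).
\]
Since $\int_{B\cap\omega^\perp}|x^+-x^-|\,dy=|B|$, it follows that $\int I(g_{s,R})\,dR\geq\frac2\pi\ell|B|\av A-O(\ell^2)$. As $\mathcal O$ is finite, the law of large numbers gives rotations $R_1,\dots,R_M$ such that
\begin{equation}\label{eq:sample}
\frac1M\sum_{j=1}^MI(g_{s,R_j})\geq\frac2\pi\,\ell\,|B|\av A-O(\ell^2)\qquad\text{for all }s\in\mathcal O .
\end{equation}

\noindent{\it Step 2. The domain and the map.}
Fix points $b_1,\dots,b_M\in\R^N$ such that the closed balls $\overline B(b_j,2)$ are disjoint. Give the open cone
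\[
Y_{ji}=\{b_j+t\omega:0<t<2,\ \omega\in S_i\}
\]
the label $a(j,i)=q([R_jv(\omega_i)])\in F$. For each label $a$ that occurs, join all the points $b_j+2\omega_i$ with $a(j,i)=a$ to a common point, by polygonal arcs that otherwise avoid the closed balls. Since $N\geq3$, arcs with different labels can be taken disjoint, by general position. Let $H_a$ be the union of the cones with label $a$ and of a thin open neighborhood of the arcs with label $a$. The sets $H_a$ are bounded, open, connected and pairwise disjoint. They meet $B(b_j,1)$ only in the cones.

For $0<\delta<1$ set
\[
\Omega_\delta=\bigcup_jB(b_j,\delta)\cup\bigcup_aH_a,\qquad
u_\delta(x)=\begin{cases}\big[R_jv\big(\frac{x-b_j}\delta\big)\big]&\text{in }B(b_j,\delta),\\[2pt] a&\text{in }H_a\setminus\bigcup_jB(b_j,\delta),\end{cases}
\]
and $V=M\delta^{N-1}\ell|B|$. The map $u_\delta$ is smooth except on the caps $b_j+\delta S_i$, where it has jumps of size $O(\ell^2)$. With \eqref{eq:v}, this gives \eqref{eq:energy} and the bound on the oscillation, for every $\delta$.

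\medskip
\noindent{\it Step 3. The cost of a lifting.}
We keep all other choices fixed and let $\delta\to0$. Let $n_\delta$ be a lifting attaining $E(u_\delta,\Omega_\delta)$. By (F1) it also minimizes $|D^sn|(\Omega_\delta)$, so it suffices to prove \eqref{eq:lower} for $n_\delta$, for one value of $\delta$.

By (F2) we have $|Dn_\delta|(\Omega_\delta)\to0$. The sets $H_a$ are connected and independent of $\delta$. Hence, along a sequence $\delta\to0$, the maps $n_\delta$ converge in each $L^1(H_a)$ to a constant $p_a$, and $[p_a]=a$. Choose $p_a$ arbitrarily for the unused labels, and let $s\in\mathcal O$ be the resulting function \eqref{eq:s}.

For $x\in B$ write $n_\delta(b_j+\delta x)=\sigma_j(x)R_jv(x)$, where $\sigma_j\in BV(B;\{\pm1\})$ depends on $\delta$. Then
\begin{equation}\label{eq:ball}
\delta^{1-N}|D^sn_\delta|(B(b_j,\delta))=|D\sigma_j|(B).
\end{equation}
On $Y_{ji}\setminus B(b_j,\delta)$, a set that includes the cap $b_j+\delta S_i$, the measure $Dn_\delta$ is singular by (F1). We slice it along rays from $b_j$. The Jacobian of polar coordinates is at least $\delta^{N-1}$ there, so for a.e. $t\in(1,2)$,
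\[
\delta^{1-N}|D^sn_\delta|\big(Y_{ji}\setminus B(b_j,\delta)\big)\geq\int_{S_i}|\sigma_j(\omega)R_jv(\omega)-n_\delta(b_j+t\omega)|\,d\omega ,
\]
where $\sigma_j(\omega)$ is the trace. After averaging over $t$, we may replace $n_\delta(b_j+t\omega)$ by $p_{a(j,i)}$, with an error $o(1)$ as $\delta\to0$. By \eqref{eq:s} we have $p_{a(j,i)}=g_{s,R_j}(\omega)R_jv(\omega)+O(\ell^2)$ for $\omega\in S_i$. Therefore
\begin{equation}\label{eq:cone}
\delta^{1-N}|D^sn_\delta|\big(Y_{ji}\setminus B(b_j,\delta)\big)\geq\int_{S_i}\big(|\sigma_j-g_{s,R_j}|-O(\ell^2)\big)\,d\omega-o(1).
\end{equation}
Sum \eqref{eq:ball} and \eqref{eq:cone} over all indices. The caps cover $\partial B$ up to measure $\ell^2$, so Lemma~\ref{lem:chord} and \eqref{eq:sample} yield
\[
\delta^{1-N}|D^sn_\delta|(\Omega_\delta)\geq\sum_{j=1}^M\big(I(g_{s,R_j})-O(\ell^2)\big)-o(1)\geq M\ell|B|\Big(\frac2\pi\av A-O(\ell)\Big)-o(1).
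\]
This is \eqref{eq:lower} once $\delta$ is small enough in the sequence.
\end{proof}

Call a set \emph{cubical} if it is the interior of a finite union of closed cubes of one grid.

\begin{corollary}\label{cor:smooth}
Let $C<c_{\min(N,d-1)}$. There are a bounded open set $U\subset\R^N$ and an $\RP$-valued map $u_0$, smooth near $\overline U$, with $E(u_0,U)>C|Du_0|(U)$. The set $U$ can be chosen smooth, or cubical.
\end{corollary}

\begin{proof}
Let $k=\min(N,d-1)$. By Lemma~\ref{lem:max} there is $A$ with $|A|=1$ and $1+\frac2\pi\av A=c_k$. Proposition~\ref{prop:example} gives $\Omega$ and $u$ with $|Du|(\Omega)=V(1+O(\ell))$ and $E(u,\Omega)\geq V(c_k-O(\ell))$. By (F3) there is a smooth, or cubical, set $U\Subset\Omega$ with $E(u,U)\geq E(u,\Omega)-\ell V$.

Let $\rho_\eps$ be a standard mollifier. For small $\eps$, the map $u*\rho_\eps$ stays within $O(\ell^2)$ of $\RP$ near $\overline U$. Its nearest point projection $u_\eps$ onto $\RP$ is thus smooth, and $|Du_\eps|(U)\leq(1+O(\ell^2))|Du|(\Omega)$. By (F3), $\liminf_{\eps\to0}E(u_\eps,U)\geq E(u,U)$. Take first $\ell$ and then $\eps$ small.
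\end{proof}

\begin{remark}\label{rem:sc}
The same constant is approached on smooth, bounded, simply connected domains. Extend $u_0$ from a neighborhood of $\overline U$ to a map $u\in BV(\R^N;\RP)$, and take an open ball $B_0\supset\overline U$. By the Vitali--Besicovitch theorem, finitely many disjoint closed balls in $B_0\setminus\overline U$ cover that set up to $|Du|$-measure $\eta$, for any $\eta>0$. Their complement $\Omega'$ in $B_0$ is simply connected because $N\geq3$. It satisfies $E(u,\Omega')\geq E(u_0,U)$ and $|Du|(\Omega')\leq|Du_0|(U)+\eta$.
\end{remark}

\section{Planar lifting. Proof of Theorem~\ref{thm:plane}}\label{s:plane}

In this section $N=2$. Put $\theta=\dist(u^+,u^-)\in(0,\frac\pi2]$ on $J_u$ and $\theta=0$ elsewhere. For a lifting $n$ of $u$, define
\[
\lambda=|\nabla u|_\op\,\mathcal L^2+|D^cu|+\theta\,\h^1\lfloor J_u,\qquad Z(n)=\{x\in J_n:n^+(x)\cdot n^-(x)<0\}.
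\]
Up to $\h^1$-null sets we have $J_u\subset J_n$. The angle between $n^+$ and $n^-$ is $\theta$ on $J_n\setminus Z(n)$ and $\pi-\theta$ on $Z(n)$. The main point is a weighted estimate for $Z(n)$.

\begin{proposition}\label{prop:weight}
Let $u\in BV(\R^2;\RP)$, let $w:\R^2\to[0,\infty)$ be bounded and Borel, and let $\eta>0$. Then $u$ has a lifting $n$ with
\[
\int_{Z(n)}w\,d\h^1\leq\frac1\pi\int_{\R^2}w\,d\lambda+\eta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $U\Subset\Omega$ be smooth and open, and extend $u|_U$ by a constant to a $BV$ map on $\R^2$. Set $w=2(\cos\frac\theta2-\sin\frac\theta2)\mathbf 1_U$, so that $w=2$ in $U\setminus J_u$. By (F1), every lifting satisfies
\[
|Dn|(U)=\int_U|\nabla u|\,dx+|D^cu|(U)+\int_{J_u\cap U}2\sin\tfrac\theta2\,d\h^1+\int_{Z(n)}w\,d\h^1 .
\]
Proposition~\ref{prop:weight} therefore gives
\begin{align*}
E(u,U)\leq{}&\int_U\Big(|\nabla u|+\frac2\pi|\nabla u|_\op\Big)dx+\Big(1+\frac2\pi\Big)|D^cu|(U)\\
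&+\frac2\pi\int_{J_u\cap U}\Big(\theta\cos\tfrac\theta2+(\pi-\theta)\sin\tfrac\theta2\Big)d\h^1 .
\end{align*}
The last integrand also appears in \cite{IL}. It equals $\big(h(\frac\theta2)+h(\frac\pi2-\frac\theta2)\big)\sin\theta$, where $h(t)=t/\sin t$. Since $h$ is convex on $[0,\frac\pi2]$, this is at most $(1+\frac\pi2)\sin\theta=(1+\frac\pi2)|u^+-u^-|$. Hence $E(u,U)$ is bounded by the right-hand side of \eqref{eq:plane}. Let $U$ increase to $\Omega$ and apply (F3).
\end{proof}

We need the following duality theorem. A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

\begin{theorem*}[Edmonds--Johnson]
Let $(T,\varrho)$ be a finite metric space with an even number of points. There are a partition $\mathcal P$ of $T$ into pairs, a laminar family $\mathcal S$ of subsets of $T$ of odd cardinality, and numbers $y_S>0$ for $S\in\mathcal S$, such that
\begin{equation}\label{eq:EJ}
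\sum_{\{p,q\}\in\mathcal P}\varrho(p,q)=\sum_{S\in\mathcal S}y_S,\qquad
\sum_{S:\ \#(S\cap\{p,q\})=1}y_S\leq\varrho(p,q)\quad\text{for all }p\neq q\text{ in }T .
\end{equation}
\end{theorem*}

This is the duality between $T$-joins and $T$-cuts \cite{EJ} in the complete graph on $T$, with the dual solution in its uncrossed form. For metric costs a shortest $T$-join can be taken to be a perfect matching. See also \cite[Chapter 5]{CCPS} and \cite[Chapter 29]{Sch}.

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
The measure $\lambda$ is finite. By the Vitali--Carath\'eodory theorem we may increase $w$, changing $\int w\,d\lambda$ arbitrarily little, so that $w$ is lower semicontinuous and $0<\alpha\leq w\leq\beta$ for some constants $\alpha,\beta$. It is enough to prove the estimate for such $w$, with $2\beta\eta$ in place of $\eta$.

Fix a lifting $m$ of $u$. The set $Z=Z(m)$ is rectifiable, and it has finite length because $|m^+-m^-|\geq\sqrt2$ on it. So there is a finite union $\Sigma$ of disjoint compact $C^1$ arcs with
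\[
\h^1(Z\triangle\Sigma)<\eta .
\]
Indeed, exhaust $Z$ up to small length by finitely many disjoint compact subsets of $C^1$ graphs, and cover each of them tightly by finitely many arcs of its graph. If $\Sigma$ is empty we take $n=m$. Otherwise let $T$ be the set of endpoints of the arcs, and put
\[
\mu=\frac1\pi\lambda+\h^1\lfloor(Z\triangle\Sigma),\qquad\mu_\eps=\mu*\rho_\eps,
\]
where $\rho_\eps$ is a smooth radial mollifier supported in $\overline B(0,\eps)$.

\medskip
\noindent{\it Step 1. If a smooth Jordan curve $\gamma$ encloses an odd number of points of $T$ and lies at distance more than $\eps$ from $T$, then}
\begin{equation}\label{eq:loop}
\int_\gamma\mu_\eps\,d\h^1\geq1 .
\end{equation}
Since $\mu_\eps$ is continuous, we may replace $\gamma$ by a fine inscribed polygon. For $|z|\leq\eps$, the winding numbers of $\gamma-z$ around the points of $T$ have an odd sum. For a.e. such $z$, the polygon $\gamma-z$ meets $\Sigma$ transversally and away from vertices, and hence in an odd number of points.

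We now use the slicing theory of $BV$ maps \cite[Section 3.11]{AFP}. For a.e. $z$, the restriction of $m$ to $\gamma-z$ is $BV$ and is continuous at the vertices. It jumps exactly at the points of $J_m$, with one-sided limits $m^\pm$. Let $L(z)$ be its diffuse variation plus the sum of $\theta$ over its jump points. We claim that for a.e. $|z|\leq\eps$,
\begin{equation}\label{eq:slice}
1\leq\frac1\pi L(z)+\#\big((\gamma-z)\cap(Z\triangle\Sigma)\big).
\end{equation}
If the last term vanishes, then $\gamma-z$ crosses $Z$ an odd number of times. Go once around $\gamma-z$, starting at a vertex, and reverse the sign of $m$ after each of these crossings. This gives a $BV$ path in $\sphere$ from a point to its antipode, whose jumps have angle $\theta$. Filling the jumps with geodesic arcs produces a curve of length $L(z)$. Thus $L(z)\geq\pi$, which proves \eqref{eq:slice}.

Multiply \eqref{eq:slice} by $\rho_\eps(z)$ and integrate. By slicing and Fubini's theorem, an edge $e$ of $\gamma$ with unit direction $\tau$ contributes $\int_e\mu^\tau*\rho_\eps\,d\h^1$ to the right-hand side, where
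\[
\mu^\tau=\frac1\pi\Big(|(\nabla m)\tau|\,\mathcal L^2+|(D^cm)\tau|+\theta\,|\nu\cdot\tau|\,\h^1\lfloor J_m\Big)+|\nu\cdot\tau|\,\h^1\lfloor(Z\triangle\Sigma)
\]
and $\nu$ is the normal to the rectifiable set in question. By (F1) we have $\mu^\tau\leq\mu$, and \eqref{eq:loop} follows.

\medskip
\noindent{\it Step 2. Matching for a continuous weight.}
Let $\tilde w$ be continuous with $\alpha\leq\tilde w\leq w$. Let $\varrho(x,x')$ be the infimum of $\int_\gamma\tilde w\,ds$ over Lipschitz curves in $\R^2$ from $x$ to $x'$. Take $\mathcal P$, $\mathcal S$ and $y_S$ as in \eqref{eq:EJ}. We show that
\begin{equation}\label{eq:match}
\sum_{\{p,q\}\in\mathcal P}\varrho(p,q)\leq\int w\,d\mu .
\end{equation}
For $p\in S\in\mathcal S$, let $r_S(p)$ be the sum of $y_{S'}$ over all $S'\in\mathcal S$ with $p\in S'\subsetneq S$. Define
\[
f_S(x)=\min_{p\in S}\big(\varrho(x,p)-r_S(p)\big),\qquad M_S=\{0<f_S<y_S\}.
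\]
The function $f_S$ is $\beta$-Lipschitz, tends to $+\infty$ at infinity, and satisfies $|\nabla f_S|\leq\tilde w$ a.e. If $p\in S$ and $q\in T\setminus S$, then \eqref{eq:EJ} gives $\varrho(p,q)\geq r_S(p)+y_S$. Hence
\begin{equation}\label{eq:separate}
f_S\leq0\ \text{ on }S,\qquad f_S\geq y_S\ \text{ on }T\setminus S .
\end{equation}

The moats $M_S$ are pairwise disjoint. If $S'\subsetneq S$, then $r_S\geq r_{S'}+y_{S'}$ on $S'$, so $f_S\leq f_{S'}-y_{S'}<0$ on $M_{S'}$. If $S\cap S'=\emptyset$, then \eqref{eq:EJ} gives
\[
\varrho(p,q)\geq r_S(p)+y_S+r_{S'}(q)+y_{S'}\qquad\text{for }p\in S,\ q\in S',
\]
so $f_S+f_{S'}\geq y_S+y_{S'}$ everywhere.

Let $g=f_S*\rho_\eps$, so that $|g-f_S|\leq\beta\eps$ and $|\nabla g|\leq\tilde w*\rho_\eps$. Let $t\in(2\beta\eps,y_S-2\beta\eps)$ be a regular value of $g$. Then $\{g=t\}$ is a finite union of disjoint smooth Jordan curves in $M_S$. By \eqref{eq:separate}, they lie at distance more than $\eps$ from $T$, and $T\cap\{g<t\}=S$. A point off these curves lies in $\{g<t\}$ exactly when an odd number of them enclose it. As $\#S$ is odd, one of the curves encloses an odd number of points of $T$. By Step 1, Sard's theorem and the coarea formula,
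\[
y_S-4\beta\eps\leq\int_{M_S}\mu_\eps|\nabla g|\,dx\leq\int_{M_S}\mu_\eps\,(\tilde w*\rho_\eps)\,dx .
\]
Summing over $S$ and letting $\eps\to0$ gives $\sum_Sy_S\leq\int\tilde w\,d\mu$. This proves \eqref{eq:match}.

\medskip
\noindent{\it Step 3. Matching for the weight $w$.}
Choose continuous functions $w_j\geq\alpha$ increasing to $w$. By Step 2, the points of $T$ can be joined in pairs by curves of total $w_j$-length at most $\int w\,d\mu+1/j$. Their Euclidean lengths are bounded. Parametrize them on $[0,1]$ with constant speed. Along a subsequence, the pairing is fixed and the curves converge uniformly to Lipschitz curves. For each fixed $i$, the $w_i$-length is lower semicontinuous, so the limit curves have total $w_i$-length at most $\int w\,d\mu$. Letting $i\to\infty$, we see that the union $\Lambda$ of their images satisfies
\[
\int_\Lambda w\,d\h^1\leq\int w\,d\mu\leq\frac1\pi\int w\,d\lambda+\beta\eta .
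\]

\noindent{\it Step 4. The lifting.}
The arcs of $\Sigma$ and the curves of Step 3 concatenate into finitely many closed Lipschitz curves. The sum $\iota$ of their winding numbers belongs to $BV(\R^2;\mathbb Z)$, and $D\iota$ is their tangent measure rotated by a right angle. Thus $|D\iota|$ is carried by $\Sigma\cup\Lambda$ and agrees with $\h^1$ on $\Sigma\setminus\Lambda$. Consequently $\sigma=(-1)^\iota$ is $BV$, and $J_\sigma\triangle\Sigma\subset\Lambda$ up to an $\h^1$-null set.

Let $n=\sigma m$. The product of the traces of $n$ equals that of $m$ off $J_\sigma$, and is opposite to it on $J_\sigma$. Hence, up to $\h^1$-null sets,
\[
Z(n)\subset Z\triangle J_\sigma\subset(Z\triangle\Sigma)\cup\Lambda .
\]
It follows that $\int_{Z(n)}w\,d\h^1\leq\frac1\pi\int w\,d\lambda+2\beta\eta$.
\end{proof}

\section{The optimal constants. Proof of Theorems~\ref{thm:main} and~\ref{thm:norms}}\label{s:const}

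\begin{proof}[Proof of Theorem~\ref{thm:norms}]
For $N=2$, the upper bound follows from Theorem~\ref{thm:plane}, \eqref{eq:excess} and $|\cdot|_\op\leq\|\cdot\|$. For $N\geq3$, let $\kappa$ be the maximum in the statement. Rank-one matrices show that $\kappa\geq1$, with equality if $d=2$. Since $\nabla u$ has rank at most $d-1$, we have $\av{\nabla u}\leq\kappa\|\nabla u\|$ a.e. The upper bound then follows from (F2) and \eqref{eq:excess}.

If $N,d\geq3$, the lower bound follows from Proposition~\ref{prop:example}, applied to a maximizer $A$, as $\ell\to0$. If $\min(N,d)=2$, we use the defect of degree $1/2$ on a disc or a cylinder \cite[Section 2]{IL}. It belongs to $W^{1,1}$ and satisfies $E(u,\Omega)=(1+\frac2\pi)|Du|(\Omega)$. Its gradient has rank one, so the ratio is the same for every invariant norm.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:norms} and Lemma~\ref{lem:max}.

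\section{A prescribed domain. Proof of Theorem~\ref{thm:fixed}}\label{s:fixed}

Extending the map of Corollary~\ref{cor:smooth} by a constant creates a large jump on $\partial U$, which may be cheap to lift. We replace this jump by a wall whose own lifting ratio is almost $1+2/\pi$. Such a wall exists between any two values.

\begin{lemma}\label{lem:wall}
Let $a,b\in\RP$, let $Q\subset\R^{N-1}$ be an open cube, and let $\eta,t_0>0$. There is a $BV$ map $z$ from a box $W=Q\times(0,t_1)$, with $t_1\leq3t_0$, into $\RP$ that equals $a$ near the bottom face and $b$ near the top face, and satisfies
\[
\int_W|\nabla z|\,dx=\frac\pi2|Q|,\qquad|D^sz|(W)\leq\eta|Q|,\qquad E(z,W)\geq\Big(1+\frac\pi2-\eta\Big)|Q| .
\]
\end{lemma}

\begin{proof}
Let $c:\R\to\sphere$ be a unit speed great circle with $a=[c(0)]$ and $b=[c(\theta)]$, where $0\leq\theta\leq\frac\pi2$. Cut $Q$ into an even number of slabs of equal width $h$, orthogonal to an edge direction $e_1$. Let $\chi$ take the values $1$ and $-1$ on them alternately. Let $t_1=2t_0+\tau$ with $0<\tau\leq t_0$. Let $\psi(t)$ be $0$ for $t\leq t_0$, be $1$ for $t\geq t_0+\tau$, and be affine in between. Define
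\[
z=[c(\phi)],\qquad\phi(x',t)=\begin{cases}\theta\,\psi(t)&\text{if }\chi(x')=1,\\(\theta-\pi)\,\psi(t)&\text{if }\chi(x')=-1.\end{cases}
\]
Then $\int_W|\nabla z|\,dx=\frac\pi2|Q|$. Jumps occur only between slabs in the middle layer, so $|D^sz|(W)\leq\frac\tau h|Q|$.

Let $n=\sigma\,c(\phi)$ be a lifting, with $\sigma=\pm1$. On $W_0=Q\times(0,t_0)$ consider the signs
\[
\sigma_0(x',t)=n(x',t)\cdot c(0),\qquad\sigma_1(x',t)=n(x',t+t_0+\tau)\cdot c(\theta).
\]
They satisfy $\sigma(x',t)=\sigma_0$ and $\sigma(x',t+t_0+\tau)=\chi\sigma_1$. Moreover,
\[
|D(\sigma_0\sigma_1)|(W_0)\leq|D\sigma_0|(W_0)+|D\sigma_1|(W_0)\leq|Dn|(W).
\]
On a.e. vertical segment, the variation of $n$ is $|\phi(x',t_1)|$ plus the variation of $\sigma$. The latter is at least $|\sigma_0-\chi\sigma_1|=1-\chi\sigma_0\sigma_1$, evaluated at a.e. $t\in(0,t_0)$. Integrating in $x'$ and averaging in $t$, we get
\[
|Dn|(W)\geq\Big(\frac\pi2+1\Big)|Q|-\frac1{t_0}\int_{W_0}\chi\,\sigma_0\sigma_1\,dx .
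\]
Now $\chi=\partial_1\zeta$, where $\zeta=\zeta(x_1)$ satisfies $|\zeta|\leq h$ and vanishes on the two faces of $Q$ orthogonal to $e_1$. Integration by parts bounds the last integral by $h|Dn|(W)$. Thus $(1+h/t_0)|Dn|(W)\geq(1+\frac\pi2)|Q|$. Choose first $h$ and then $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $U\subset\R^N$ be cubical, let $u_0$ be smooth near $\overline U$, and put $P=\h^{N-1}(\partial U)$. We claim that every nonempty open set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{eq:mediant}
C(\Omega,d)\geq\frac{E(u_0,U)+(1+\frac\pi2)P}{|Du_0|(U)+\frac\pi2P}.
\end{equation}

Fix $b\in\RP$ and a small $\eta>0$. Choose finitely many $(N-1)$-cubes $Q_i$ covering $\partial U$ up to measure $\eta$, whose closures are disjoint and lie in the relative interiors of the grid faces forming $\partial U$. Take them so small that $|u_0-a_i|\leq\eta$ on $Q_i$ for some $a_i\in\RP$. On each $Q_i$, outside $U$, erect the box $W_i$ of Lemma~\ref{lem:wall}, with its map $z_i$ going from $a_i$ to $b$. For small $t_0$, these boxes have disjoint closures, do not meet $U$, and have total lateral area at most $\eta$.

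Let $u=u_0$ in $U$, $u=z_i$ in $W_i$, and $u=b$ elsewhere. All jumps have size at most $1$, so
\begin{equation}\label{eq:glued}
\int_{\R^N}|\nabla u|\,dx\leq|Du_0|(U)+\frac\pi2P,\qquad|D^su|(\R^N)\leq2\eta(P+1).
\end{equation}
Let $G$ be any open set containing $U$ and the boxes. Restricting liftings to these disjoint pieces gives
\[
E(u,G)\geq E(u_0,U)+\sum_iE(z_i,W_i)\geq E(u_0,U)+\Big(1+\frac\pi2-\eta\Big)(P-\eta).
\]
We may take for $G$ a translate of a dilate of $\Omega$, and then $C(G,d)=C(\Omega,d)$. Letting $\eta\to0$ proves \eqref{eq:mediant}.

With $u_0$ constant, \eqref{eq:mediant} gives $C(\Omega,d)\geq1+2/\pi$. Together with Theorem~\ref{thm:main}, this settles the case $\min(N,d)=2$.

Now let $N=d=3$. Since $c_2>1+2/\pi$, Corollary~\ref{cor:smooth} provides $U$ and $u_0$ with $E(u_0,U)>(1+\frac2\pi)|Du_0|(U)$. The right-hand side of \eqref{eq:mediant} is then $1+2/\pi+\eps_0$ for some $\eps_0>0$.

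For general $N,d\geq3$, regard $\mathbb{RP}^2$ as a subset of $\RP$, and extend this $u_0$ to $U\times(0,L)^{N-3}$ independently of the new variables. The total variation is multiplied by $L^{N-3}$. By slicing, $E$ is multiplied by at least $L^{N-3}$. The boundary measure is $L^{N-3}(P+o(1))$ as $L\to\infty$. Hence \eqref{eq:mediant} gives the same bound $1+2/\pi+\eps_0$ in the limit.
\end{proof}

\begin{remark}
On a ball $G$, the conjectured estimate fails for $N,d\geq3$ even among Sobolev maps. By the relaxation theorem \cite[Theorem 1.2]{BM} for the integrand $|\cdot|$, the map $u$ above is an $L^1$ limit of maps $u_j\in W^{1,1}(G;\RP)$ with
\[
\limsup_j\int_G|\nabla u_j|\,dx\leq\int_G|\nabla u|\,dx+\int_{J_u}\dist(u^+,u^-)\,d\h^{N-1}.
\]
The last term is arbitrarily small by \eqref{eq:glued}, and $\liminf_jE(u_j,G)\geq E(u,G)$ by (F3).
\end{remark}

\appendix

\section{Evaluation of the constants}

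\begin{lemma}\label{lem:max}
Let $k=\min(N,d-1)$. Then
\[
1+\frac2\pi\max\big\{\av A:A\in\R^{(d-1)\times N},\ |A|=1\big\}=c_k=C^a(N,d).
\]
\end{lemma}

\begin{proof}
Let $X$ be a standard Gaussian vector in $\R^N$, and let $s_1,\dots,s_k$ be the singular values of $A$. By polar coordinates and rotation invariance,
\[
\av A=\frac{\mathbb E|AX|}{\mathbb E|X_1|}=\sqrt{\frac\pi2}\;\mathbb E\Big(\sum_{i=1}^ks_i^2X_i^2\Big)^{1/2}.
\]
This is a concave symmetric function of $(s_1^2,\dots,s_k^2)$. Under the constraint $\sum s_i^2=1$, it is therefore largest when all $s_i^2=1/k$. Since $\mathbb E(\sum_{i\leq k}X_i^2)^{1/2}=\sqrt2\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$, the first equality follows from \eqref{eq:ck}.

The constant of \cite[Theorem 4.1]{IL} is
\[
C^a(N,d)=1+\frac2{\h^{d-1}(\sphere)}\max_{|A|=1}\int_{\SSS^{d-2}}|A^T\omega|\,d\h^{d-2}(\omega).
\]
The matrices $A$ and $A^T$ have the same nonzero singular values. By the Gaussian formula, the integral thus equals
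\[
\av A\int_{\SSS^{d-2}}|\omega_1|\,d\h^{d-2}=\frac1\pi\av A\,\h^{d-1}(\sphere),
\]
which gives the second equality.
\end{proof}

\end{document}
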